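\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\claim}[2]{\smallskip\noindent\textit{Claim #1: #2}}

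\title{Varieties that contain a circle through any two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koll\'ar asked for the real subvarieties of a sphere that contain a circle through any two points. We show that a smooth variety of any dimension has this property if and only if the complex conics through two general points form a variety of odd degree, and if and only if it has the spherical two-piece property. We list all examples that are smooth of dimension at most six, or homogeneous, or three-dimensional with arbitrary singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

The central result of this article is Theorem~\ref{thm:criterion}. It decides in every dimension when a smooth algebraic subvariety of a sphere contains a circle through any two of its points.

We begin with examples. The projective spaces over $\R$, $\C$, $\HH$ and $\OO$ embed into spheres so that their lines become round spheres of dimension $1$, $2$, $4$ and $8$. Thus any two of their points lie on a circle. Among surfaces, only the 2-sphere and the Veronese surface have this property \cite[Theorem~23]{kol}. On the other hand, a smooth intersection of the 4-sphere with a quadric contains two complex conics through two general points, but it always has pairs of real points for which neither conic is real.

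\medskip\noindent
\textbf{Problem} (Koll\'ar \cite[Section~1]{kol})\textbf{.}
\textit{Determine the real algebraic varieties in a sphere that contain a circle through any two of their points.}
\medskip

Surfaces with two circles through each point are studied in \cite{sko}, and their M\"obius automorphisms in \cite{lub}, which also gives a second proof of Koll\'ar's theorem on surfaces. Over $\C$, the smooth varieties with a conic through two general points are investigated by Ionescu and Russo \cite{ion} (see Theorem~\ref{thm:IR}). They include all smooth complete intersections of low enough degree, and are not classified in dimension seven or more. Koll\'ar observed that one has to decide which of them give real examples, and proposed dimension at most six as a feasible range. We are not aware of earlier answers in dimension greater than two.

We follow the conventions of \cite{lub}. A \emph{variety} is an irreducible complex projective variety. It is \emph{real} if it is invariant under complex conjugation $\sigma$, and \emph{smooth} if it has no complex singular points. Let
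\[
\Sp^n:=\{x\in\P^{n+1}\mid -x_0^2+x_1^2+\dots+x_{n+1}^2=0\}.
\]
Its real points form the unit sphere $S^n$ in the chart $x_0=1$, where we regard linear forms as affine functions. A \emph{circle} is a real conic that is smooth and has real points.

Throughout, $X\subseteq\Sp^n$ is a real variety of dimension $m\geq1$ that spans $\P^{n+1}$ and has a smooth real point. We write $H$ for its hyperplane class and $M\subseteq S^n$ for the Euclidean closure of its smooth real points. Thus $M=X(\R)$ if $X$ is smooth. The \emph{linear normalization} $X_N$ is the image of a resolution of $X$ under the complete linear series $|H|$. It is real, and $X_N\to X$ is a finite birational linear projection. We compare the following four notions.

\begin{itemize}
\item $X$ is \emph{circle-connected} if any two points of $M$ lie on a circle in $X$. By compactness it suffices to check this for general pairs.

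\item $X$ has the \emph{two-piece property} if $M\cap\{\xi\leq0\}$ is connected or empty for every real linear form $\xi$. This is the spherical two-piece property of Banchoff~\cite{ban}.

\item A \emph{contact sphere} of a smooth $X$ is a smooth real quadric $F\subseteq X$ of dimension $\mu\geq1$ with real points, for which there is a real linear form $\xi$ with two properties. First, $\xi\geq0$ on $M$, with equality exactly on $F(\R)$; hence $\xi|_X$ vanishes to second order along $F$. Second, the Hessian of $\xi|_X$ has rank $m-\mu$ at every complex point of $F$. If $X=\Sp^n$, then we take $F=X$ and $\xi=0$.

\item For general complex points $p,q\in X$, the planes through $p$ and $q$ form a space $\P^{n-1}$. Let $\Gamma_{p,q}\subseteq\P^{n-1}$ consist of the planes that are spanned by a possibly reducible conic in $X$ through $p$ and $q$. Such a conic is the intersection of its plane with $\Sp^n$, so $\Gamma_{p,q}$ is closed. The \emph{conic degree} $\nu(X)\geq0$ is the sum of the degrees of the components of $\Gamma_{p,q}$.
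\end{itemize}

The Radon--Hurwitz number is $\rho(b):=8a+2^c$, where $b$ is an odd multiple of $2^{4a+c}$ and $0\leq c\leq3$.

\begin{theorem}[criterion for circle-connectedness]\label{thm:criterion}
If $X\subseteq\Sp^n$ is smooth, then the following are equivalent:
\begin{itemize}
\item[\bf a)] $X$ is circle-connected.
\item[\bf b)] $X$ has the two-piece property.
\item[\bf c)] $X$ has a contact sphere.
\item[\bf d)] The conic degree $\nu(X)$ is odd.
\end{itemize}
In this case all contact spheres have the same dimension $\mu$, and $X$ is a Fano variety with $-2K_X\sim(m+\mu)H$. If moreover $X\neq\Sp^n$, then $\mu\leq\rho(m-\mu)$ and $X$ is not a complete intersection.
\end{theorem}

That d) implies a) is a simple parity argument. The theorem says that for smooth varieties parity is the only possible reason. In particular, whether a smooth $X\subseteq\Sp^n$ is circle-connected depends only on the underlying complex projective variety. This fails already for a threefold with four nonreal nodes (see Example~\ref{exm:singular}).

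The next theorem settles the range proposed by Koll\'ar. The names are explained in Definition~\ref{def:names}.

\begin{theorem}[smooth varieties up to dimension six]\label{thm:six}
A smooth $X\subsetneq\Sp^n$ of dimension $m\leq6$ is circle-connected if and only if $X_N$ is a standard variety. These are listed below, together with the value of $n$ when $X=X_N$.
\begin{center}
\normalfont\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccl}
$m$ & $\mu$ & degree & $n$ & $X_N$\\\hline
$2,\dots,6$ & $1$ & $2^m$ & $\frac12m(m+3)-1$ & Veronese variety $\cV^m_\R$\\
$3$ & $1$ & $6$ & $6$ & hyperplane section of $\cV^2_\C$ of signature $(1,2)$\\
$4$ & $2$ & $6$ & $7$ & $\cV^2_\C$\\
$5$ & $1$ & $20$ & $13$ & hyperplane section of $\cV^3_\C$ of signature $(1,3)$ or $(2,2)$\\
$5$ & $1$ & $14$ & $10$ & section of $\cV^2_\HH$ by three hyperplanes\\
$6$ & $2$ & $20$ & $14$ & $\cV^3_\C$\\
$6$ & $2$ & $14$ & $11$ & section of $\cV^2_\HH$ by two hyperplanes
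\end{tabular}
\end{center}
\end{theorem}

From dimension seven on there are examples that are not standard.

\begin{theorem}[homogeneous varieties]\label{thm:hom}
Suppose that the complex automorphism group of $X\subsetneq\Sp^n$ acts transitively on $X$. Then $X$ is circle-connected if and only if $X_N$ is a standard variety with $r\leq1$, or the adjoint variety of one of the following Lie algebras, where $k\geq5$:
\begin{center}
\normalfont\small
\begin{tabular}{c|cccc}
$\mathfrak g$ & $\mathfrak{so}(2,k)$ & $\mathfrak{so}^*(2k)$ & $\mathfrak e_{6(-14)}$ & $\mathfrak e_{7(-25)}$\\\hline
$m$ & $2k-3$ & $4k-7$ & $21$ & $33$
\end{tabular}
\end{center}
Each of these adjoint varieties occurs, with $n=\dim\mathfrak g-2$.
\end{theorem}

In dimension three we need no hypothesis on the singularities.

\begin{theorem}[threefolds]\label{thm:three}
A threefold $X\subsetneq\Sp^n$ is circle-connected if and only if one of the following holds:
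\begin{enumerate}
\item $\deg X=8$ and $X_N=\cV^3_\R$.
\item $\deg X=6$ and $X_N$ is a hyperplane section of $\cV^2_\C$ of signature $(1,2)$ or $(1,1)$.
\item $\deg X=4$ and $X\subset\Sp^4$ is the base locus of a pencil of quadrics with no member of signature $(2,4)$.
\end{enumerate}
\end{theorem}

The M\"obius equivalence classes are obtained from these lists through the M\"obius pairs of \cite[Section~5]{lub}. The preimage of $\Sp^n$ under the projection $X_N\to X$ is a quadric of signature $(1,n+1)$ that contains $X_N$, and $X$ is the projection of $X_N$ from its vertex. A M\"obius equivalence lifts to the linear normalizations. Hence two such quadrics give equivalent varieties exactly when they differ by a real projective automorphism of $X_N$.

We do not obtain an explicit list of all smooth examples for $m\geq7$. We do not know whether the linear normalization of each of them is a sphere, a standard variety or an adjoint variety.

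\begin{definition}[names of varieties]\label{def:names}
Let $\K\in\{\R,\C,\HH,\OO\}$, $d:=\dim_\R\K$ and $k\geq1$, with $k\leq2$ if $\K=\OO$. We denote by $\cV^k_\K$ the Zariski closure of the rank one matrices in the projectivized space of Hermitian matrices of size $k+1$ over $\K$. Over $\C$ this is the Veronese variety, the Segre variety $\P^k\times\P^k$, the Grassmannian $\Gr(2,2k+2)$ or, for $\cV^2_\OO$, the Cayley plane. It lies on the quadric $\tr A^2=(\tr A)^2$, which is a sphere.

A \emph{standard variety} is a smooth transversal section of $\cV^k_\K$ by $r$ real hyperplanes, where $0\leq r<d$, that has real points. It is circle-connected, since two real points lie on a $d$-sphere in $\cV^k_\K$, and $r$ hyperplanes through these points leave at least a circle. The \emph{signature} of a hyperplane section is that of the Hermitian form defining it. All signatures are taken up to sign.

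The \emph{adjoint variety} of a real form $\mathfrak g$ of a simple complex Lie algebra is the closed orbit in $\P(\mathfrak g\otimes\C)$.
\end{definition}

\begin{remark}[overview]
In Section~\ref{sec:contact} we show that the two-piece property produces contact spheres, and we compute the normal bundle of a circle in such a sphere. The real part of the argument adapts the theory of top-sets and curvature spheres (see \cite{ban,cec}). The use of the Hessian as a self-duality of a normal bundle is modelled on Ein's work on linear contact loci \cite{ein}. The Radon--Hurwitz bound is a real analogue of Russo's divisibility theorem \cite{rus}.

In Section~\ref{sec:count} we count circles through two points close to a contact sphere and find that $\nu(X)$ is odd.

In Section~\ref{sec:real} we restrict real structures by using that a sphere contains no real line. This completes the proof of Theorem~\ref{thm:criterion}.

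Sections~\ref{sec:six}, \ref{sec:hom} and \ref{sec:three} prove Theorems~\ref{thm:six}, \ref{thm:hom} and \ref{thm:three}, respectively.
\end{remark}

\section{Contact spheres}\label{sec:contact}

In this section $X$ is smooth. Let $V^*$ be the $(n+2)$-dimensional space of real linear forms and let
\[
\cN:=\{(p,\xi)\in M\times V^*\mid \xi(p)=0,\ d(\xi|_M)_p=0\}.
\]
This is a vector bundle of rank $n+1-m$ over $M$. For $(p,\xi)\in\cN$, let $\lambda(p,\xi)$ be the smallest eigenvalue of the Hessian of $\xi|_M$ at $p$, with respect to the metric induced from $S^n$. We set $\cB:=\{\lambda=0\}\subset\cN$.

The function $\delta_p(x):=1-\langle p,x\rangle$ equals $\frac12|x-p|^2$ on $S^n$. Thus $(p,\delta_p)\in\cN$, its Hessian is the metric, and
\begin{equation}\label{eqn:shift}
\lambda(p,\xi+t\,\delta_p)=\lambda(p,\xi)+t\qquad(t\in\R).
\end{equation}
In particular, $\cB$ is not empty.

\begin{proposition}[existence of contact spheres]\label{prp:contact}
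Suppose that $X$ has the two-piece property.
\begin{itemize}
\item[\bf a)] If $(p,\xi)\in\cB$, then $\xi\geq0$ on $M$.
\item[\bf b)] For a dense set of $(p,\xi)\in\cB$, the form $\xi$ defines a contact sphere through $p$.
\end{itemize}
\end{proposition}

\begin{proof}
a) For $t>0$, the function $\xi+t\delta_p$ has a strict local minimum $0$ at $p$. Thus $p$ is an isolated point of the connected set $M\cap\{\xi+t\delta_p\leq0\}$, and hence its only point. Now let $t\to0$.

b) The multiplicity of the smallest eigenvalue is upper semicontinuous, so it is locally constant on a dense open subset of $\cB$. Let $U\subseteq\cB$ be a small open set on which it has the constant value $\mu$. Adding $t\delta_p$ does not change the multiplicity, which is therefore constant near $U$ in $\cN$. Hence $\lambda$ is smooth near $U$, and by \eqref{eqn:shift} the set $U$ is a hypersurface of $\cN$. It has dimension $n$.

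\claim{1}{The projection $\pi\colon U\to V^*$ has constant rank $n-\mu$.}
Let $(p,\xi)\in U$ have Hessian $h$, and choose local coordinates on $M$ at $p$. The tangent vectors of $\cN$ at $(p,\xi)$ are the pairs $(v,\eta)\in T_pM\times V^*$ with
\begin{equation}\label{eqn:tangent}
\eta(p)=0\qquad\text{and}\qquad h(v,\cdot)+d\eta_p=0.
\end{equation}
Those with $\eta=0$ are the pairs $(v,0)$ with $v\in\ker h$, and they form a space of dimension $\mu$. We must show that they are tangent to $U$.

Let $|v|=1$ and take a path in $\cN$ with velocity $(v,0)$ and Hessians $h_t$. Since the multiplicity is constant, there are smooth unit eigenvectors $w_t$ for the smallest eigenvalue with $w_0=v$. We differentiate $\lambda=h_t(w_t,w_t)$ and use $h(v,\cdot)=0$ to obtain
\[
d\lambda(v,0)=D^3\xi_p(v,v,v).
\]
By a) we have $0\leq\xi(p+sv)=\frac16s^3D^3\xi_p(v,v,v)+O(s^4)$ for small $s$ of either sign. Hence $d\lambda(v,0)=0$, which proves the claim.

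After shrinking $U$, the map $\pi$ is a submersion onto a submanifold $Z\subset V^*$ of dimension $n-\mu$. For $\xi\in Z$, let $\Pi_\xi\subseteq\P^{n+1}$ be the common zero set of the forms in $T_\xi Z$. It is a real linear space of dimension $\mu+1$. We set $F_\xi:=\Pi_\xi\cap\Sp^n$.

\claim{2}{$F_\xi$ is a smooth quadric in $X$ along which $\xi|_X$ vanishes to second order.}
The fiber $\pi^{-1}(\xi)$ is a $\mu$-dimensional submanifold of $M$, and it lies in $\Pi_\xi$ by the first equation of \eqref{eqn:tangent}. Thus $\Pi_\xi$ meets $S^n$ in more than one point, so $F_\xi$ is a smooth quadric of dimension $\mu$. The fiber is open in $F_\xi(\R)$ and therefore Zariski dense in $F_\xi$. The claim follows.

\claim{3}{At every complex point $x\in F_\xi$, the Hessian $h_x$ of $\xi|_X$ has kernel $T_xF_\xi$.}
The kernel contains $T_xF_\xi$ by Claim~2. Let $\eta\in T_\xi Z$ and take a path $\xi(t)$ in $Z$ that starts at $\xi$ with velocity $\eta$. The quadrics $F_{\xi(t)}$ form a smooth family, so there is a smooth path $x(t)\in F_{\xi(t)}$ with $x(0)=x$. Choose holomorphic coordinates on $X$ and a trivialization of $\cO_X(1)$ near $x$. By Claim~2, the differential of $\xi(t)|_X$ vanishes at $x(t)$. Differentiating at $t=0$ gives
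\[
h_x(\dot x(0),\cdot)+d\eta_x=0.
\]
Hence every $w\in\ker h_x$ satisfies $d\eta_x(w)=0$. As $\eta$ was arbitrary, $w$ lies in $T_x\Pi_\xi\cap T_x\Sp^n=T_xF_\xi$.

\smallskip
By a) and Claim~3, the Hessian is positive definite on the normal spaces of $F_\xi(\R)$ in $M$. Therefore $F_\xi(\R)$ is a connected component of $M\cap\{\xi\leq0\}$. This set is connected, so $F_\xi$ is a contact sphere.
\end{proof}

\begin{lemma}[normal bundles of circles]\label{lem:normal}
If $C$ is a circle in a contact sphere $F$ of dimension $\mu$, then
\[
N_{F/X}|_C\cong\cO_{\P^1}(1)^{m-\mu}
\qquad\text{and}\qquad
N_{C/X}\cong\cO_{\P^1}(2)^{\mu-1}\oplus\cO_{\P^1}(1)^{m-\mu}.
\]
In particular, $-K_X\cdot C=m+\mu$. If $\mu<m$, then $\mu\leq\rho(m-\mu)$.
\end{lemma}

\begin{proof}
Write $N:=N_{F/X}$ and $N|_C\cong\bigoplus_j\cO_{\P^1}(d_j)$. The Hessian is a nondegenerate pairing $N|_C\otimes N|_C\to\cO_X(1)|_C=\cO_{\P^1}(2)$. Thus the list of the $d_j$ is symmetric under $d\mapsto2-d$.

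Let $N^+$ be the sum of the summands with $d_j\geq2$. It is a step of the Harder--Narasimhan filtration, so it is invariant under $\sigma$. The pairing vanishes on $N^+\otimes N^+$ for degree reasons, but it is positive definite on real normal vectors. Hence $N^+=0$, and all $d_j$ equal $1$. The formula for $N_{C/X}$ follows since $N_{C/F}\cong\cO_{\P^1}(2)^{\mu-1}$.

For the last assertion, fix distinct real points $p,q\in F$. The map $C\mapsto T_pC$ identifies the circles in $F$ through $p$ and $q$ with $\R\P^{\mu-1}$. The real sections of $N|_C$ that vanish at $p$ form a vector bundle of rank $m-\mu$ over this space. Evaluation at $q$ trivializes this bundle, while differentiation at $p$ identifies it with $\operatorname{Hom}(T_pC,N_p)$. Thus the sum of $m-\mu$ copies of the Hopf line bundle on $\R\P^{\mu-1}$ is trivial. By Adams \cite[Theorem~7.4]{ada}, this forces $\mu\leq\rho(m-\mu)$.
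\end{proof}

\begin{lemma}[hypersurface sections]\label{lem:section}
Suppose that $X\neq\Sp^n$ has the two-piece property. Then $X$ is not the scheme-theoretic intersection of a complex projective scheme $X'$ of pure dimension $m+1$ with a hypersurface of degree $t\geq2$.
\end{lemma}

\begin{proof}
Otherwise $X'$ is smooth along $X$ and $N^*_{X/X'}(1)\cong\cO_X(1-t)$. If $\xi$ defines a contact sphere $F$, then $d(\xi|_{X'})$ is a section of this line bundle over $F$, and thus zero. By Proposition~\ref{prp:contact}b and continuity, $\xi$ vanishes on the embedded tangent space of $X'$ at $p$ for all $(p,\xi)\in\cB$.

Fix $p\in M$. The fiber $\cN_p$ has dimension at least two, since $n>m$. Let $\eta\in\cN_p\setminus\R\delta_p$, and let $a\leq b$ be the extreme eigenvalues of its Hessian. Then $\eta-a\delta_p$ and $b\delta_p-\eta$ lie in the fiber $\cB_p$. If $a=b$, then $\eta-a\delta_p$ vanishes on $M$ by Proposition~\ref{prp:contact}a, although $X$ spans $\P^{n+1}$. Hence $a<b$, and both $\eta$ and $\delta_p$ are combinations of these two forms. Thus $\cB_p$ spans $\cN_p$, which gives the contradiction $T_pX'\subseteq T_pX$.
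\end{proof}

\section{Counting conics}\label{sec:count}

We now show that one contact sphere determines the parity of $\nu(X)$. We repeatedly use the following fact, which is seen by cutting with a general real linear space:
\begin{equation}\label{eqn:odd}
\begin{gathered}
\text{a $\sigma$-invariant closed algebraic subset of projective space}\\
\text{of pure dimension and odd degree has a real point.}
\end{gathered}
\end{equation}

\begin{proposition}[parity of the conic degree]\label{prp:parity}
If $X$ is smooth and has a contact sphere, then $\nu(X)$ is odd.
\end{proposition}

\begin{proof}
Let $F$ be a contact sphere of dimension $\mu$ with form $\xi$ and span $\Pi$. Fix distinct real points $p_0,q_0\in F$. For $(p,q)\in X\times X$ near $(p_0,q_0)$, the line $pq$ is not contained in $\Sp^n$. Let $\Gamma$ be the set of triples $(p,q,P)$, where $P$ is a plane through such $p$ and $q$ with $P\cap\Sp^n\subset X$. Its fiber over $(p,q)$ is $\Gamma_{p,q}$. If $p$ and $q$ are real, then the real points of $\Gamma_{p,q}$ correspond to the circles in $X$ through $p$ and $q$. The planes in $\Pi$ through $p_0$ and $q_0$ form a linear space $L\cong\P^{\mu-1}$ in $\Gamma_{p_0,q_0}$.

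\claim{1}{$\Gamma_{p_0,q_0}(\R)=L(\R)$.}
An affine function that is nonnegative on a circle and vanishes at two of its points vanishes on the whole circle. Hence every circle in $X$ through $p_0$ and $q_0$ lies in $F$.

\claim{2}{Near $L(\R)$, the set $\Gamma$ is a complex manifold and $\Gamma\to X\times X$ is a submersion with fibers of dimension $\mu-1$.}
Let $C\subseteq F$ be a circle through $p_0$ and $q_0$. A conic near $C$ is recovered from its plane by intersecting with $\Sp^n$. Thus $\Gamma$ is locally the space of conics in $X$ with two marked points. By Lemma~\ref{lem:normal}, the bundles $N_{C/X}$ and $N_{C/X}(-p_0-q_0)$ have no first cohomology, and the latter has $\mu-1$ independent sections. This proves the claim. It also shows that $\Gamma_{p_0,q_0}$ coincides with $L$ near $L(\R)$.

\smallskip
Choose a real linear space $\Lambda_0\subset\P^{n+1}$ of codimension $\mu+1$ that meets $\Pi$ in a single point, not on the line $p_0q_0$. For planes through $p_0$ and $q_0$, meeting $\Lambda_0$ is a linear condition of codimension $\mu-1$. It cuts $L$ transversally in one real point $P_0$.

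\claim{3}{For real $(p,q,\Lambda)$ close to $(p_0,q_0,\Lambda_0)$, the set $\Gamma_{p,q}$ is smooth of dimension $\mu-1$ at all its real points, and exactly one of these real planes meets $\Lambda$.}
The real Grassmannian is compact. By Claim~1, all real points of $\Gamma_{p,q}$ are therefore close to $L(\R)$, and those that meet $\Lambda$ are close to $P_0$. By Claim~2 and the implicit function theorem, exactly one complex point of $\Gamma_{p,q}$ near $P_0$ meets $\Lambda$. It is real because it is unique.

\smallskip
The real triples in Claim~3 are Zariski dense, so we may take $(p,q,\Lambda)$ general. Let $\Gamma^j$ be the union of the $j$-dimensional components of $\Gamma_{p,q}$. If $j\neq\mu-1$, then $\Gamma^j$ has no real points, so its degree is even by \eqref{eqn:odd}. The degree of $\Gamma^{\mu-1}$ is the number of its planes that meet $\Lambda$. Exactly one of them is real, so this number is odd.
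\end{proof}

\section{Real structures}\label{sec:real}

From now on we write $Y:=X_N$. In the three lemmas of this section $X$ may be singular.

\begin{lemma}[consequences of lying in a sphere]\label{lem:lines}
\leavevmode
\begin{itemize}
\item[\bf a)] $Y$ contains no real line and is not a cone.
\item[\bf b)] The real hyperplanes without real points of $Y$ form a nonempty open set. Every real subvariety of $Y$ of positive dimension has even degree.
\item[\bf c)] If the lines of $Y$ through a smooth real point $p$ form a set of pure dimension in $\P(T_pY)$, then its degree is even.
\end{itemize}
\end{lemma}

\begin{proof}
A real line of $Y$ would project to a real line of $\Sp^n$, and there is none. The vertex of a real cone is a real linear space, and joining it to a real point gives a real line. This proves a). The preimage of the hyperplane $x_0=0$ contains no real point of $Y$. The remaining assertions now follow from \eqref{eqn:odd}.
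\end{proof}

\begin{lemma}[real structures for Segre varieties]\label{lem:segre}
Suppose that over $\C$ the variety $Y$ is the Segre variety $\P^a\times\P^b$ with $a,b\geq1$, or a hyperplane section of it with $a,b\geq2$. Then $a=b$, and $Y$ is $\cV^a_\C$ or a real hyperplane section of $\cV^a_\C$.
\end{lemma}

\begin{proof}
By the Lefschetz theorem $Y$ has Picard number two, so the two projections $\pi_1$ and $\pi_2$ define the edges of its nef cone. Hence $\sigma$ preserves or exchanges them. Their fibers are linear spaces of positive dimension, so by Lemma~\ref{lem:lines}a it exchanges them. Thus $\pi_2\circ\sigma=\tau\circ\pi_1$ for an antiholomorphic isomorphism $\tau\colon\P^a\to\P^b$. In suitable coordinates $\sigma(x,y)=(\bar y,\bar x)$, which is the real structure of $\cV^a_\C$.
\end{proof}

\begin{lemma}[real structures for sections of $\Gr(2,6)$]\label{lem:grass}
Suppose that over $\C$ the variety $Y$ is a smooth transversal section of $\Gr(2,6)\subset\P^{14}$ by $r\leq3$ hyperplanes. Then $Y$ is a section of $\cV^2_\HH$ by $r$ real hyperplanes.
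\end{lemma}

\begin{proof}
Let $E:=\C^6$. The Grassmannian is arithmetically Cohen--Macaulay, so the space $I_2$ of quadrics through $Y$ is the space $\bigwedge^4E^*$ of Pl\"ucker quadrics. Evaluating their bilinear forms at $x,y\in Y$ gives the element $x\wedge y$ of $I_2^*=\bigwedge^4E$.

The pairs $(x,B)\in Y\times\Gr(4,E)$ with $x\subset B$ form a smooth variety of dimension $12-r$. Its fiber over $B$ is a section of the quadric $\Gr(2,B)\subset\P^5$ by $r$ hyperplanes. For general $B$ this fiber is therefore a smooth quadric of dimension $4-r\geq1$, and two general points of it span $B$. Hence the points $x\wedge y$ are dense in $\Gr(4,E)\subset\P(I_2^*)$.

It follows that the action of $\sigma$ on $\P(I_2^*)$ preserves $\Gr(4,E)$. All automorphisms of $\Gr(4,6)$ come from $\operatorname{PGL}(6,\C)$, so this action is induced by an antilinear map $J\colon E\to E$ with $J^2=\pm1$. For general $x\in Y$ and general $B\supset x$ we have $\sigma(x)\subset J(B)$. Thus $\sigma(x)=J(x)$.

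Suppose that $J^2=1$, and let $u\neq0$ be fixed by $J$. The two-dimensional subspaces containing $u$ form a real $\P^4$ in $\Gr(2,E)$. It meets the span of $Y$ in a real linear space of dimension at least one, against Lemma~\ref{lem:lines}a. Hence $J^2=-1$, which gives the real structure of $\cV^2_\HH$.
\end{proof}

The following is \cite[Theorem~2.2]{ion}.

\begin{theoremext}[Ionescu--Russo, 2010]\label{thm:IR}
Let $Y$ be a smooth linearly normal complex variety of dimension $m$ with an irreducible conic through two general points. Then $Y$ is a Fano variety with $\Pic Y=\mathbb ZH$, or one of the following:
\begin{enumerate}
\item the Veronese embedding of $\P^m$,
\item the blowup of $\P^m$ along a linear space of codimension at least two, embedded by the quadrics through this space,
\item a Segre variety $\P^a\times\P^b$ with $a,b\geq1$, or a hyperplane section of one with $a,b\geq2$.
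\end{enumerate}
\end{theoremext}

\begin{proposition}\label{prp:nonprime}
If $X$ is smooth and circle-connected, then either $X$ is a Fano variety with $\Pic X=\mathbb ZH$, or $Y$ is standard with $\K\in\{\R,\C\}$.
\end{proposition}

\begin{proof}
Real pairs are Zariski dense in $X\times X$, so Theorem~\ref{thm:IR} applies to $Y\cong X$. In case~1 we get $\cV^m_\R$, since $\P^m$ has only one real structure with real points. In case~2, one extremal contraction is birational and the other is a fibration into linear spaces. Thus $\sigma$ preserves this fibration, and the fiber through a real point contradicts Lemma~\ref{lem:lines}a. Case~3 is Lemma~\ref{lem:segre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A half-space meets a circle in a connected set, so a) implies b). Proposition~\ref{prp:contact} shows that b) implies c), and Proposition~\ref{prp:parity} shows that c) implies d). If d) holds and $p,q$ are general real points, then for some $j$ the $j$-dimensional part of $\Gamma_{p,q}$ has odd degree. By \eqref{eqn:odd} it contains a real plane, which cuts out a circle through $p$ and $q$. Thus d) implies a).

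In each case of Proposition~\ref{prp:nonprime}, the group $\Pic X$ is torsion free and $K_X$ is a rational multiple of $H$. Lemma~\ref{lem:normal} now gives $-2K_X\sim(m+\mu)H$ for every contact sphere, which determines $\mu$. If $X\neq\Sp^n$, then $X$ is not a quadric, so $\mu<m$. The last assertions then follow from Lemmas~\ref{lem:normal} and~\ref{lem:section}.
\end{proof}

\section{The classification up to dimension six}\label{sec:six}

We recall the classification of Fano varieties of large index. For Theorem~\ref{thm:dP} see \cite{fuj2} and \cite[Theorem~1.2]{kuz}. For Theorem~\ref{thm:mukai} see \cite{muk,bay}.

\begin{theoremext}[Fujita, 1990; Kuznetsov--Prokhorov, 2023]\label{thm:dP}
Let $Y$ be a complex variety of dimension $m\geq3$ with canonical singularities and $-K_Y\sim(m-1)H$, where $H$ is an ample Cartier divisor with $d:=H^m\geq3$. Then $d\leq9$ and $|H|$ embeds $Y$ into $\P^{d+m-2}$. If $d=4$, then $Y$ is an intersection of two quadrics. If $d\geq6$ and $Y$ is terminal and not a cone, then $Y$ is one of the following:
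\begin{itemize}
\item $d=6$: the variety $\P^2\times\P^2$, a hyperplane section of it, or $\P^1\times\P^1\times\P^1$,
\item $d=7$: the blowup of $\P^3$ in a point,
\item $d=8$: the Veronese embedding of $\P^3$.
\end{itemize}
\end{theoremext}

\begin{theoremext}[Mukai, 1989]\label{thm:mukai}
Let $Y$ be a smooth linearly normal complex variety of dimension $m\geq5$ with $\Pic Y=\mathbb ZH$ and $-K_Y\sim(m-2)H$. Then $Y$ is one of the following:
\begin{enumerate}
\item a complete intersection of codimension at most three,
\item a variety in $\P^{m+4}$ that is the intersection of a quadric with an $(m+1)$-dimensional linear section of the cone over $\Gr(2,5)$,
\item a transversal linear section of the spinor tenfold in $\P^{15}$, of $\Gr(2,6)\subset\P^{14}$, or of the Lagrangian Grassmannian $\operatorname{LG}(3,6)\subset\P^{13}$,
\item the five-dimensional adjoint variety of $G_2$.
\end{enumerate}
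\end{theoremext}

\begin{proposition}\label{prp:coindex}
If $X\neq\Sp^n$ is smooth and circle-connected with $m\leq\mu+5$, then $Y$ is standard.
\end{proposition}

\begin{proof}
By Proposition~\ref{prp:nonprime} we may assume that $\Pic Y=\mathbb ZH$. By Theorem~\ref{thm:criterion} the index of $Y$ is $(m+\mu)/2$, and thus $m-\mu\in\{2,4\}$. We use Zak's theorem \cite{zak}: a smooth variety of dimension $m$ that spans $\P^N$ is linearly normal if $3m>2(N-1)$.

Suppose that $m-\mu=2$. The degree of $Y$ is even by Lemma~\ref{lem:lines}b and larger than two. By Theorem~\ref{thm:dP} and $\Pic Y=\mathbb ZH$, the variety $Y$ is an intersection of two quadrics. Since $X$ has codimension at least two, we have $X=Y$. This contradicts Lemma~\ref{lem:section}.

Hence $m-\mu=4$ and Theorem~\ref{thm:mukai} applies. In cases 1 and 2, if $X\neq Y$, then $X$ spans a space of dimension at most $m+3$, against Zak's theorem. So $X=Y$, which again contradicts Lemma~\ref{lem:section}.

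The scheme of lines through a general point $p\in Y$ is smooth of dimension $m-4$, since these lines are free \cite[II.3.11]{kol2}. For the spinor tenfold it is $\Gr(2,5)\subset\P^9$, and for the adjoint variety of $G_2$ it is a twisted cubic \cite{lan}. For a linear section of the spinor tenfold it is therefore a transversal linear section of $\Gr(2,5)$, which has degree five. Lemma~\ref{lem:lines}c excludes all these varieties.

Suppose that $Y$ is $\operatorname{LG}(3,6)$ or a hyperplane section of it. On a smooth conic in $Y$, the tautological subbundle has rank three and degree $-2$, so it has a trivial summand. Hence any two points $x,y$ of the conic are subspaces of $\C^6$ with a common nonzero vector, and $x\wedge y=0$. The wedge product thus vanishes on the vector space spanned by $Y$. This space has dimension at least $13$ in a symplectic space of dimension $14$, a contradiction.

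Only the sections of $\Gr(2,6)$ remain, and they are standard by Lemma~\ref{lem:grass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
If $X$ is circle-connected, then $Y$ is standard by Proposition~\ref{prp:coindex}, because $\mu\geq1$. Conversely, standard varieties are circle-connected, and the isomorphism $Y\to X$ sends circles to circles. The table lists the standard varieties with $k\geq2$ and $m=dk-r\leq6$. The values of $\mu$ follow from the canonical classes.
\end{proof}

\section{The classification of homogeneous varieties}\label{sec:hom}

A real form $\mathfrak g$ of a simple complex Lie algebra is of \emph{Hermitian type} if its maximal compact subalgebra has a nonzero center. In that case its restricted root system is $C_l$ or $BC_l$, and the highest root has multiplicity one. We refer to \cite[Chapter~X]{hel} for the tables of restricted roots.

\begin{lemma}[adjoint varieties]\label{lem:adjoint}
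If $\mathfrak g$ is of Hermitian type, then its adjoint variety lies on a sphere of dimension $\dim\mathfrak g-2$ and is circle-connected.
\end{lemma}

\begin{proof}
The highest root space is a real point. A maximal compact subgroup $K$ of the adjoint group acts transitively on the real points, since they form a real flag manifold. Let $\ell$ be a nonzero $K$-invariant linear form on $\mathfrak g$, and let $|\cdot|$ be a $K$-invariant Euclidean norm. The quotient $\ell(x)^2/|x|^2$ has a constant value $c$ on the real points, and $c>0$ as they span $\mathfrak g$. The quadratic form $c|x|^2-\ell(x)^2$ is positive definite on $\ker\ell$ and has two independent real zeros. Hence it defines a sphere.

A general pair $(x,y)$ of points is conjugate over $\C$ to the pair of the highest and the lowest root space. Thus $x$, $y$ and $[x,y]$ span a subalgebra $\mathfrak{sl}_2$, whose nilpotent elements form a smooth conic in the adjoint variety. If $x$ and $y$ are real, then this conic is a circle.
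\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The listed varieties are circle-connected by Definition~\ref{def:names} and Lemma~\ref{lem:adjoint}. For the converse we may assume, by Proposition~\ref{prp:nonprime}, that $Y$ is Fano with $\Pic Y=\mathbb ZH$. Then $Y$ is the highest weight orbit of its connected automorphism group, which is simple. The real structure defines a real form $\mathfrak g$ of its Lie algebra.

The stabilizer of a real point $p\in Y$ is a parabolic subalgebra of $\mathfrak g$. Choose a maximal split torus $T$ and positive restricted roots for which it is standard. Then $p$ has a dominant restricted weight $\chi\neq0$, and $\chi$ determines the stabilizer. Let $w_0$ be the longest element of the restricted Weyl group.

\claim{1}{$\omega:=\chi/2$ is an integral weight of the restricted root system.}
A positive restricted root $\beta$ defines a subalgebra $\mathfrak{sl}_2(\R)$ for which $p$ is a highest weight vector of weight $\langle\chi,\beta^\vee\rangle$. If this number is not zero, then it is the degree of the orbit of $p$, which is a real rational normal curve. It is therefore even by Lemma~\ref{lem:lines}b.

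\claim{2}{$\omega-w_0\omega$ is a restricted root.}
The planes of the circles through $p$ and $w_0p$ form a nonempty compact $T$-invariant subset of a real projective space. Taking a limit along a general one-parameter subgroup of $T$, we find a $T$-invariant circle $C$ through these points. The weight of $T_pC$ is $-\alpha$ for a restricted root $\alpha$. Since $C$ has degree two, we have $w_0\chi=\chi-2\alpha$, as claimed.

\smallskip
Thus some root is a sum of two nonzero dominant integral weights. In an irreducible root system every dominant root is a fundamental weight, except for the highest root $\omega_1+\omega_l$ of $A_l$ and the highest root $2\omega_1$ of $C_l$ and $BC_l$. Hence the root system has one of these types, and $\omega=\omega_1$ up to a diagram symmetry.

In type $A_l$, the algebra $\mathfrak g$ is $\mathfrak{so}(1,k)$, $\mathfrak{sl}_{l+1}(\R)$, $\mathfrak{sl}_{l+1}(\HH)$ or $\mathfrak e_{6(-26)}$. The flag manifold is then a sphere or a projective space over $\R$, $\HH$ or $\OO$. In types $C_l$ and $BC_l$, the algebra is $\mathfrak{sp}(a,b)$, $\mathfrak f_{4(-20)}$ or of Hermitian type. This gives a hyperplane section of $\cV^{a+b-1}_\HH$, a hyperplane section of $\cV^2_\OO$, or an adjoint variety. In each case the embedding is determined by $\Pic Y=\mathbb ZH$. Finally, the algebras of Hermitian type missing from the table are isomorphic to $\mathfrak{sp}_{2k}(\R)$ or $\mathfrak{su}(a,b)$, whose adjoint varieties are standard with $r\leq1$.
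\end{proof}

\section{The classification of threefolds}\label{sec:three}

For singular varieties we replace contact spheres with adjunction theory. The following is the three-dimensional case of \cite[Theorem~4.2]{fuj1}.

\begin{theoremext}[Fujita, 1989]\label{thm:fujita}
Let $H$ be a nef and big Cartier divisor on a complex threefold $X$. Then there is a birational model $X'$ with $\mathbb Q$-factorial terminal singularities and a Cartier divisor $H'$, such that $H$ and $H'$ agree on a common resolution and one of the following holds: $K_{X'}+2H'$ is nef, $h^0(H')=H'^3+3$, or $(X',H')$ is a scroll over a curve.
\end{theoremext}

\begin{lemma}\label{lem:delpezzo}
If $X\subsetneq\Sp^n$ is a circle-connected threefold, then $Y$ has canonical singularities, $-K_Y\sim2H$, and $\deg Y\in\{4,6,8\}$.
\end{lemma}

\begin{proof}
The degree $d$ of $Y$ is even by Lemma~\ref{lem:lines}b, and $d\neq2$ since $X\neq\Sp^n$. In the last two cases of Theorem~\ref{thm:fujita}, the variety $Y$ has minimal degree or is the image of a scroll. As $Y$ is not a quadric, it is then a cone or covered by planes. A plane through a smooth real point meets its conjugate in at least a real line, because both lie in the tangent space. Thus Lemma~\ref{lem:lines}a excludes these cases, and $K_{X'}+2H'$ is nef.

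Let $\widetilde X$ be a common resolution, and let $C\subset\widetilde X$ be the strict transform of a conic through two general points. It is very free, so $-K_{\widetilde X}\cdot C\geq4=2H\cdot C$. Since $X'$ is terminal, it follows that $(K_{X'}+2H')\cdot C\leq0$. By the base point free theorem \cite[Theorem~3.3]{km}, the divisor $K_{X'}+2H'$ is semiample. Its morphism contracts curves through two general points, so $K_{X'}+2H'\sim_{\mathbb Q}0$. Hence the model $Y'$ defined by large multiples of $H'$ has canonical singularities and an ample Cartier divisor $H$ with $K_{Y'}\sim_{\mathbb Q}-2H$.

The Hilbert polynomial of $(Y',H)$ starts with $P(t)=\frac d6t^3+\frac d2t^2+\dots$, and Kawamata--Viehweg vanishing gives $P(0)=1$ and $P(-1)=0$. Thus $P$ is an odd function of $t+1$. By vanishing and duality, $h^0(K_{Y'}+2H)=-P(-2)=1$, so $-K_{Y'}\sim2H$. Now Theorem~\ref{thm:dP} shows that $Y'=Y$ and $d\leq9$.
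\end{proof}

\begin{lemma}[cyclides]\label{lem:cyclide}
Suppose that the threefold $X\subset\Sp^4$ is the base locus of a pencil of quadrics. Then $X$ is circle-connected if and only if no member of the pencil has signature $(2,4)$.
\end{lemma}

\begin{proof}
Write the pencil as $Q_t=Q'-tQ$, where $Q$ is the form of $\Sp^4$. The line through distinct points $p,q\in M$ lies in $Q_t$ for the single value $t=Q'(p,q)/Q(p,q)$. The circles in $X$ through $p$ and $q$ correspond to the real planes in $Q_t$ through this line.

The function $t$ is not constant on $X\times X$, since $X$ spans $\P^5$. For general real $p,q$ the quadric $Q_t$ is therefore smooth. It contains a real line, so its signature is $(3,3)$ or $(2,4)$. In the first case every real line of $Q_t$ lies in a real plane of $Q_t$. Thus the condition is sufficient.

Now suppose that some $Q_t$ has signature $(2,4)$, so that it contains no real plane. Let $p\in M$ be general. The real lines of $Q_t$ through $p$ form a 2-sphere. As $Q$ and $Q_t$ are transversal at $p$, a general such line meets $X$ in a second real point $q$. These points are Zariski dense in a surface that lies in the hyperplane $Q_t(p,\cdot)=0$. For general $p$, this hyperplane contains no component of the singular locus of $X$. Hence some $q$ is a smooth point, and no circle in $X$ joins it to $p$.
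\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
In cases 1 and 2, two general real points of $Y$ lie on a circle, as in Definition~\ref{def:names}, and its image in $X$ is a circle. Case~3 is circle-connected by Lemma~\ref{lem:cyclide}.

Conversely, suppose that $X$ is circle-connected, and apply Lemma~\ref{lem:delpezzo}. If $\deg Y=4$, then $Y\subset\P^5$ is an intersection of two quadrics. Since $n\geq4$ we have $X=Y$, and Lemma~\ref{lem:cyclide} gives case~3. So assume that $\deg Y\in\{6,8\}$.

\claim{1}{The singularities of $Y$ are isolated.}
By Lemma~\ref{lem:lines}b there is a general real hyperplane section $S$ without real points. It is a del Pezzo surface with Du Val singularities. The root system of its minimal resolution is $A_2+A_1$ in degree six, and $A_1$ or empty in degree eight. Each irreducible summand is preserved by $\sigma$. It carries at most one singular point, since it contains no orthogonal roots. Hence all singular points of $S$ are real, so there are none. A curve of singular points of $Y$ would meet $S$ in a singular point, and the claim follows.

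\claim{2}{$Y$ is terminal.}
Otherwise, by \cite[Corollary~5.38]{km}, there is a point $y$ at which a general hyperplane section through $y$ has a singularity that is not Du Val. By Claim~1 this section is a normal Gorenstein surface, and its anticanonical class is $H$. By \cite{hid}, such a surface is a cone over an elliptic curve with vertex $y$. Thus $Y$ is a cone, against Lemma~\ref{lem:lines}a.

\smallskip
We now apply Theorem~\ref{thm:dP}. In degree eight we get case~1. The variety $\P^1\times\P^1\times\P^1$ has three lines through each point and is excluded by Lemma~\ref{lem:lines}c. In degree six, $Y$ is therefore a real hyperplane section of $\cV^2_\C$ by Lemma~\ref{lem:segre}. Its real points are Zariski dense, so the Hermitian form is indefinite. This is case~2.
\end{proof}

\begin{example}[smoothness is needed in Theorem~\ref{thm:criterion}]\label{exm:singular}
Let $X\subset\Sp^4$ be defined by
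\[
x_1^2+x_2^2-x_3^2-x_4^2+x_0x_5=0.
\]
Its only singularities are four nonreal nodes. The smooth members of its pencil have signature $(1,5)$ or $(3,3)$, so $X$ is circle-connected. However, $X$ is a complete intersection, and $\nu(X)=2$ because a line in a smooth four-dimensional quadric lies in two of its planes. In the other direction, the Clifford torus has the two-piece property \cite{ban} and four nonreal nodes, but it is not circle-connected.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{ada} J.~F.~Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.
\bibitem{ban} T.~F.~Banchoff, \emph{The spherical two-piece property and tight surfaces in spheres}, J. Differential Geom. 4 (1970), 193--205.
\bibitem{bay} A.~Bayer, A.~Kuznetsov and E.~Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.
\bibitem{cec} T.~E.~Cecil and P.~J.~Ryan, \emph{Tight and taut immersions of manifolds}, Pitman, 1985.
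\bibitem{ein} L.~Ein, \emph{Varieties with small dual varieties, I}, Invent. Math. 86 (1986), 63--74.
\bibitem{fuj1} T.~Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. 115 (1989), 105--123.
\bibitem{fuj2} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.
\bibitem{hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.
\bibitem{hid} F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. 4 (1981), 319--330.
\bibitem{ion} P.~Ionescu and F.~Russo, \emph{Conic-connected manifolds}, J. Reine Angew. Math. 644 (2010), 145--157.
\bibitem{kol} J.~Koll\'ar, \emph{Quadratic solutions of quadratic forms}, Contemp. Math. 712 (2018), arXiv:1607.01276.
\bibitem{kol2} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
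\bibitem{km} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{kuz} A.~Kuznetsov and Yu.~Prokhorov, \emph{On higher-dimensional del Pezzo varieties}, Izv. Math. 87 (2023), arXiv:2206.01549.
\bibitem{lan} J.~M.~Landsberg and L.~Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), 65--100.
\bibitem{lub} N.~Lubbes, \emph{M\"obius automorphisms of surfaces with many circles}, arXiv:1905.06582.
\bibitem{muk} S.~Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989), 3000--3002.
\bibitem{rus} F.~Russo, \emph{Varieties with quadratic entry locus, I}, Math. Ann. 344 (2009), 597--617.
\bibitem{sko} M.~Skopenkov and R.~Krasauskas, \emph{Surfaces containing two circles through each point}, Math. Ann. 373 (2019), 1299--1327.
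\bibitem{zak} F.~L.~Zak, \emph{Tangents and secants of algebraic varieties}, American Mathematical Society, 1993.
\end{thebibliography}

\end{document}
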